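\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}

\title{Counting square-free words with lists of size three or more}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosenfeld recently proved that every sequence of lists of size $3$ is respected by at least $c\cdot1.25^n$ square-free words of length $n$, for some constant $c>0$. He had earlier suggested that this number is smallest for identical lists, for which the growth rate is about $1.3018$.

We raise the lower bound to $1.29^n$, which is within one percent of the best possible growth rate. The bound holds over any alphabet, even when each list may depend on the letters already chosen. The proof uses Rosenfeld's computer-verified weights together with a new estimate for long squares, and needs no further machine computation. For lists of size $4$, $5$ and $6$ we obtain $2.61^n$, $3.73^n$ and $4.79^n$, each within half a percent of the best possible rate. For lists of size at least $7$ we find the exact minimum: for every $n$, it is attained by identical lists and only by them.
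\end{abstract}

\section{Introduction}
A word of the form $uu$, with $u$ non-empty, is a \emph{square}, and a word with no square among its factors is \emph{square-free}. Thus $couscous$ is a square, whereas $alphabet$ is square-free. Thue proved that three letters suffice to write an infinite square-free word \cite{Thue}.

The study of nonrepetitive graph colorings (see the survey \cite{Wood}) led to a list version of this theorem, in which the $i$-th letter has to be taken from a prescribed list $\ell_i$. Grytczuk asked whether lists of size $3$ are always enough \cite{Gry}. Grytczuk, Przyby{\l}o and Zhu proved that lists of size $4$ are enough \cite{GPZ}, and simpler proofs followed \cite{GKM,R20}. The counting argument of \cite{R20} gives $2^n$ square-free words of length $n$ for such lists, and Rosenfeld improved this to $2.45^n$ in \cite{R21}.

The main theorem of \cite{R21} gives $1.25^n$ square-free words when the lists have size $3$ and are subsets of one alphabet of size $4$. It is also remarked there that a longer computation yields $1.28^n$. In November 2026, Rosenfeld removed the restriction on the alphabet and so answered Grytczuk's question \cite{R26}. He obtained at least $c\cdot1.25^n$ words for an absolute constant $c>0$, as well as a strategy against an adversary who reveals the lists one at a time.

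It remains to determine how many words can be guaranteed. Let $C_k(n)$ be the number of square-free words of length $n$ over $k$ letters, and let $\gamma_k=\lim C_k(n)^{1/n}$. For $k=3$, a positive answer to the following question was suggested in \cite{R21}.

\begin{question}\label{quest}
Let $k\ge3$. Is every sequence of lists of size $k$ respected by at least $C_k(n)$ square-free words of length $n$?
\end{question}

Our main result is that lists of size $3$ always admit at least $1.29^n$ square-free words of length $n$ (Theorem~\ref{thm:main}). We prove similar bounds for sizes $4$, $5$ and $6$ (Theorem~\ref{thm:456}). All four bounds allow each list to depend on the preceding letters. No base larger than $\gamma_k$ is possible, and the table compares our bases with the values of $\gamma_k$ computed by Shur \cite{Shur}.
\begin{center}
\begin{tabular}{c|cccc}
size $k$ of the lists & $3$ & $4$ & $5$ & $6$\\\hline
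base obtained here & $1.29$ & $2.61$ & $3.73$ & $4.79$\\
$\gamma_k$ & $1.3017\ldots$ & $2.6215\ldots$ & $3.7325\ldots$ & $4.7914\ldots$
\end{tabular}
\end{center}
For every $k\ge7$ we answer Question~\ref{quest} positively (Theorem~\ref{thm:exact}). This is an analogue of Donner's theorem that identical lists minimize the number of proper colorings of a graph once the lists are large enough \cite{Donner}. We do not settle the question for $3\le k\le6$.

The proofs in \cite{R21,R26} build on methods of Kolpakov and Shur. Squares of period at most $21$ are handled by weights found by computer, and every longer period is then charged at every word. With the weights of \cite{R26}, this requires the base $\beta$ to satisfy $(1.300544-\beta)(\beta-1)\beta^{20}\ge1$, which fails for $\beta\ge1.27$. We keep the weights and change the second step. Squares that are in progress at the same word cannot have close periods, and we exploit this by spreading the cost of a square over the letters of its second half. The weights of \cite{R26} are the only computer-assisted ingredient of our proofs, and they are used only for $k=3$.

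We keep track of unfinished squares with a potential function. This device goes back to Miller \cite{Miller} and was applied to lists in \cite{RS,BR,R26}. Using the overlaps of forbidden words to sharpen a union bound is in the spirit of Guibas and Odlyzko \cite{GO}.

Section~\ref{sec:def} contains the definitions and two general lemmas. In Section~\ref{sec:456} we present the method on lists of size $4$, $5$ and $6$, where no weights are needed. Section~\ref{sec:main} proves the main result, apart from one lemma that is proved in Section~\ref{sec:lemma}. Section~\ref{sec:exact} deals with lists of size at least $7$, and Section~\ref{sec:concl} discusses what is left open.

\section{Definitions and notations}\label{sec:def}
Letters are natural numbers and $\varepsilon$ is the empty word. The \emph{period} of the square $uu$ is $|u|$. For $w=w_1\cdots w_n$ we write $w[j]=w_{n+1-j}$, so that $w[1]$ is the last letter of $w$.

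A \emph{$k$-list assignment} is a sequence $(\ell_i)_{i\ge1}$ of sets of $k$ letters, and $w$ \emph{respects} it if $w_i\in\ell_i$ for all $i$. More generally, an \emph{adaptive $k$-list assignment} is a map $L$ from finite words to sets of $k$ letters, and $w$ respects $L$ if $w_i\in L(w_1\cdots w_{i-1})$ for all $i$. Let $a_k(n)$ be the minimum, over all adaptive $k$-list assignments, of the number of square-free words of length $n$ that respect the assignment.

\begin{lemma}\label{lem:const}
If $c>0$ and $a_k(n)\ge c\beta^n$ for all $n\ge1$, then $a_k(n)\ge\beta^n$ for all $n\ge1$.
\end{lemma}
\begin{proof}
Use an assignment attaining $a_k(n)$ for the first $n$ letters. After that, use an assignment attaining $a_k(n')$, applied to the word without its first $n$ letters. This shows that $a_k(n+n')\le a_k(n)a_k(n')$. Hence $a_k(n)^j\ge a_k(jn)\ge c\beta^{jn}$ for all $j$, and we let $j$ tend to infinity.
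\end{proof}

Fix an adaptive $k$-list assignment $L$ and a letter $r\in L(\varepsilon)$. For every non-empty word $w$, fix a set $E(w)\subseteq L(w)\setminus\{w[1]\}$ of size $k-1$. The \emph{children} of $w$ are the words $wa$ with $a\in E(w)$. Let $\T$ be the tree formed by the one-letter word $r$ and its descendants. All words of $\T$ respect $L$. Let $S_n$ be the set of square-free words of length $n$ in $\T$.

A \emph{failure} is a word $u\in\T$ that is not square-free but whose proper prefixes are. Every square in $u$ is a suffix of $u$. We write $p(u)$ for the least period of such a square, and call it the period of $u$. By the choice of $E$, we have $p(u)\ge2$.

A failure $u$ \emph{threatens} a word $w$ if $w$ is a prefix of $u$ and $|w|\ge|u|-p(u)$. Its \emph{progress} at $w$ is then
$$m(u,w)=|w|-|u|+p(u),$$
the number of letters of the second half of the square that belong to $w$. Let $F(w)$ be the set of failures that threaten $w$. The following facts are immediate from the definitions.
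\begin{itemize}
\item $F(r)$ is empty. If $w$ is a failure, then $F(w)=\{w\}$ and $m(w,w)=p(w)$.
\item If $w\in\T$ is square-free, then each of its children is square-free or is a failure. Every $u\in F(w)$ has $m(u,w)<p(u)$ and threatens exactly one child $v$ of $w$, with $m(u,v)=m(u,w)+1$. Conversely, a failure with positive progress at a child of $w$ belongs to $F(w)$.
\end{itemize}

\begin{lemma}\label{lem:sparse}
Let $w\in\T$ be square-free. The intervals $[p(u),\,p(u)+m(u,w)]$, for $u\in F(w)$, are pairwise disjoint. In particular, $F(w)$ is finite.
\end{lemma}
\begin{proof}
Let $u,u'\in F(w)$ be distinct, with periods $p\le p'$ and progress $m,m'$. Each letter of $u$ after the prefix $w$ repeats the letter $p$ positions earlier, and likewise for $u'$ and $p'$. If $p=p'$, one of the two failures is therefore a proper prefix of the other, which is impossible.

Suppose that $d=p'-p$ satisfies $1\le d\le m$. Then $w[j]=w[j+p]$ for $1\le j\le d$. If $m'\ge d$, we also have $w[j]=w[j+p+d]$ for these $j$, so $w$ contains a square of period $d$. Hence $m'<d$, and $|u'|-|w|=p'-m'>p>m\ge d$. The $d$ letters that follow $w$ in $u'$ are $w[p+d],\ldots,w[p+1]$, that is, $w[d],\ldots,w[1]$. So a proper prefix of $u'$ ends with a square, a contradiction. Thus $p'>p+m$.

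Finally, $F(w)$ is finite because its periods are distinct and at most $|w|$.
\end{proof}

\section{The number of square-free words for lists of size 4, 5 and 6}\label{sec:456}
The idea is to give each word a fixed budget, divided among the periods. A failure that threatens the word receives the part of the budget that lies in its interval, and by Lemma~\ref{lem:sparse} no part is spent twice.

\begin{lemma}\label{lem:uniform}
Let $\beta\ge2$ be a real number such that
\begin{equation}\label{eq:cond}
\beta+\frac{1}{\beta+1}\left(1+\frac{\beta^2}{\beta^3-1}\right)\le k-1\,.
\end{equation}
Then $|S_n|\ge\beta^{n-1}$ for all $n\ge1$.
\end{lemma}
\begin{proof}
Put $x=1/\beta$ and
$$D_2=\frac1{1+x}\left(x^2+\frac{x^3}{1-x^3}\right),\qquad D_p=\frac{x^p}{(1+x^2)(1-x^3)}\quad\text{for }p\ge3\,.$$
Since $x\le1/2$, we have $D_2\ge x^2\ge D_3$, so $(D_p)$ is non-increasing. Condition \eqref{eq:cond} says that $(k-1)x\ge1+D_2$. For all $p\ge2$,
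\begin{equation}\label{eq:budget}
\sum_{j=0}^{p-1}x^j(D_p-D_{p+j+1})\ge x^p\,.
\end{equation}
Indeed, for $p=2$ the left side is $(1+x)D_2-x^3/(1-x^3)=x^2$. For $p\ge3$ all terms are non-negative, and the first three add up to $D_p(1+x^2-x^3-x^5)=x^p$.

For $0\le m\le p$, let
$$\pi(p,m)=\sum_{j=0}^{m-1}x^{j-m}(D_p-D_{p+j+1})\,.$$
Then $\pi(p,0)=0$, and $\pi(p,p)\ge1$ by \eqref{eq:budget}. Moreover,
\begin{equation}\label{eq:pi}
x\,\pi(p,m+1)=\pi(p,m)+D_p-D_{p+m+1}\,.
\end{equation}
When $w\in\T$ is square-free or is a failure, set
$$\varphi(w)=1-\sum_{u\in F(w)}\pi\bigl(p(u),m(u,w)\bigr)\,.$$
We have $\varphi(r)=1$ and $\varphi\le1$, and $\varphi$ is non-positive on failures.

Let $w$ be square-free. Summing over its $k-1$ children $v$ and using \eqref{eq:pi} gives
$$x\sum_v\varphi(v)=(k-1)x-1+\varphi(w)-\sum_{u\in F(w)}\bigl(D_{p(u)}-D_{p(u)+m(u,w)+1}\bigr)\,.$$
By Lemma~\ref{lem:sparse} the last sum is at most $D_2$, so $x\sum_v\varphi(v)\ge\varphi(w)$. This inequality remains true if we discard the children that are failures. By induction, $|S_n|\ge\sum_{w\in S_n}\varphi(w)\ge\beta^{n-1}$.
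\end{proof}

\begin{theorem}\label{thm:456}
For all $n\ge1$, we have $a_4(n)\ge2.61^n$, $a_5(n)\ge3.73^n$ and $a_6(n)\ge4.79^n$.
\end{theorem}
\begin{proof}
For $\beta=2.61$, $3.73$ and $4.79$, the left side of \eqref{eq:cond} is less than $2.9995$, $3.9993$ and $4.9992$ respectively. Apply Lemmas~\ref{lem:uniform} and~\ref{lem:const}.
\end{proof}

\section{Proof of the main result}\label{sec:main}
We now take $k=3$, so every word of $\T$ has two children. Let $\G$ be the set of words with no square of period at most $21$, and let $\alpha=1.300544$. We use the following computer-assisted result as it stands.

\begin{proposition}[{Rosenfeld \cite[Propositions 6.2 and 6.3]{R26}}]\label{prop:R}
There are a constant $M$ and a function $f:\G\to[0,M]$ with $f(\varepsilon)>0$ such that:
\begin{enumerate}
\item[(i)] for every $w\in\G$ and every set $B$ of three letters,
$$\sum_{a\in B,\ wa\in\G}f(wa)\ge\alpha f(w)\,;$$
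\item[(ii)] if $yzz\in\G$ and $|z|>21$, then $f(yzz)=f(yz)$.
\end{enumerate}
\end{proposition}

We set $f=0$ outside $\G$. By (i), we can choose the root $r\in L(\varepsilon)$ so that $f(r)\ge f(\varepsilon)/3$. If $w\in\T$ is square-free with children $v$ and $v'$, then (i) with $B=E(w)\cup\{w[1]\}$ gives
\begin{equation}\label{eq:two}
f(v)+f(v')\ge\alpha f(w)\,.
\end{equation}
A failure is \emph{long} if its period is at least $22$. Long failures belong to $\G$, and $f$ vanishes on all other failures.

The argument of Section~\ref{sec:456} does not carry over directly, because we have no lower bound on $f$ along the second half of a square. Instead, as we walk down $\T$, we pay for a long failure at the moment when we turn away from it. The failures that we leave at a given step all threaten the same child, so their periods are well separated.

For the rest of this section and in the next one, let
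$$x=1/1.29\,,\qquad \delta=x^{22}<1/271\,.$$
Let $v\in\T$ be square-free or a failure. Let $H(v)$ be the set of long failures in $F(v)$ that have positive progress at $v$, and let $P(v)$ be the set of their periods. These periods are distinct, by Lemma~\ref{lem:sparse} if $v$ is square-free and trivially otherwise. Define
$$\psi(v)=\sum_{p\in P(v)}x^p\,,\qquad
\chi(v)=\begin{cases}\delta/4&\text{if }|v|\ge25\text{ and }v[23]=v[25],\\0&\text{otherwise.}\end{cases}$$
The correction $\chi$ accounts for the fact that we cannot make the largest payment at two consecutive steps. The proof of the next lemma is postponed to Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:key}
Let $w\in\T$ be square-free, and let $v,v'$ be its two children, in either order. Then
$$\psi(v')\le2.36\,\delta\qquad\text{and}\qquad\psi(v')+\chi(w)-\chi(v)\le2.11\,\delta\,.$$
\end{lemma}

Put $\Omega=1.01$ and $\omega(v)=1+\Omega\bigl(\psi(v)+\chi(v)\bigr)$. We have $\omega(r)=1$. For every other $v$, Lemma~\ref{lem:key} gives
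$$1\le\omega(v)\le1+\frac{1.01\times2.61}{271}<\Omega\,.$$
Our potential is
$$\varphi(v)=\omega(v)f(v)-\Omega\sum_{u\in H(v)}x^{|u|-|v|}f(u)\,.$$
Clearly $\varphi(r)=f(r)$ and $\varphi\le\Omega M$. If $v$ is a long failure, then $\varphi(v)=(\omega(v)-\Omega)f(v)\le0$. If $v$ is any other failure, then $\varphi(v)=0$.

\begin{lemma}\label{lem:step}
If $w\in\T$ is square-free with children $v$ and $v'$, then $x\bigl(\varphi(v)+\varphi(v')\bigr)\ge\varphi(w)$.
\end{lemma}
\begin{proof}
Let $N$ be the set of long failures in $F(w)$ with progress $0$ at $w$, and let $s=\sum_{u\in N}x^{p(u)}$. The long failures of $F(w)$ are partitioned by $H(w)$ and $N$. They are also partitioned by $H(v)$ and $H(v')$. Hence
\begin{equation}\label{eq:psi}
\psi(v)+\psi(v')=\psi(w)+s\,.
\end{equation}
Every $u\in N$ can be written $u=yzz$ with $w=yz$ and $|z|=p(u)\ge22$. By (ii), $x^{|u|-|w|}f(u)=x^{p(u)}f(w)$. Comparing the two partitions again, we obtain
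\begin{equation}\label{eq:diff}
x\bigl(\varphi(v)+\varphi(v')\bigr)-\varphi(w)=x\omega(v)f(v)+x\omega(v')f(v')-Kf(w)\,,
\end{equation}
where $K=\omega(w)+\Omega s$. By \eqref{eq:psi} and Lemma~\ref{lem:key},
$$K=\omega(v)+\Omega\bigl(\psi(v')+\chi(w)-\chi(v)\bigr)\le\omega(v)+\frac{1.01\times2.11}{271}<\omega(v)+0.008\,.$$
Since $\omega(v)\ge1$ and $\alpha x>1.008$, it follows that $K\le\alpha x\,\omega(v)$. By symmetry, $K\le\alpha x\,\omega(v')$. So the right side of \eqref{eq:diff} is at least
$$\frac K\alpha\bigl(f(v)+f(v')-\alpha f(w)\bigr)\,,$$
which is non-negative by \eqref{eq:two}.
\end{proof}

\begin{theorem}\label{thm:main}
For every $3$-list assignment, adaptive or not, and every $n\ge1$, at least $1.29^n$ square-free words of length $n$ respect the assignment.
\end{theorem}
\begin{proof}
Sum Lemma~\ref{lem:step} over $w\in S_n$ and discard the failures, on which $\varphi$ is non-positive. This gives $\sum_{v\in S_{n+1}}\varphi(v)\ge1.29\sum_{w\in S_n}\varphi(w)$. Therefore
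$$\Omega M\,|S_n|\ge\sum_{w\in S_n}\varphi(w)\ge1.29^{n-1}f(r)\ge1.29^{n-1}f(\varepsilon)/3\,.$$
The constants do not depend on $L$, so Lemma~\ref{lem:const} gives $a_3(n)\ge1.29^n$.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:lemma}
Write $v'=wb$ and $P=P(v')$. If $p\in P$, the last letter of $v'$ lies in the second half of a square of period $p$. Thus
\begin{equation}\label{eq:occ}
w[p]=b\qquad\text{for all }p\in P\,.
\end{equation}
As $w$ is square-free, $P$ does not contain two consecutive integers.

We claim that $P$ does not contain all of $p$, $p+2$, $p+4$ and $p+6$, for any $p$. Suppose that it does. Then $|H(v')|>1$, so $v'$ is not a failure, and every $u\in H(v')$ is longer than $v'$. The letter that follows $v'$ in $u$ is $w[p(u)-1]$, and it belongs to the two-element set $E(v')$. Hence
$$w[p+6]\,w[p+5]\cdots w[p-1]=b\,c_1\,b\,c_2\,b\,c_3\,b\,c_4$$
with $c_1,\ldots,c_4\in E(v')$. This factor of $w$ is square-free, so $c_i\ne c_{i+1}$ for $i=1,2,3$. But then $c_1=c_3$ and $c_2=c_4$, and the factor is itself a square. This proves the claim.

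The elements $p_1<p_2<\cdots$ of $P$ therefore satisfy $p_{i+1}\ge p_i+2$ and $p_{i+3}\ge p_i+7$. Consequently, for every $q$,
\begin{equation}\label{eq:tail}
\sum_{p\in P,\ p\ge q}x^p\le Vx^q\,,\qquad\text{where }V=\frac{1+x^2+x^4}{1-x^7}<2.36\,.
\end{equation}
Taking $q=22$ proves the first inequality of the lemma. For the second we use the numerical bounds
$$xV<1.83\,,\qquad1+x^3V<2.10\,,\qquad1+x^4V<1.86\,.$$

\paragraph{Case $22\notin P$.}
By \eqref{eq:tail} with $q=23$, we have $\psi(v')+\chi(w)\le(1.83+0.25)\delta<2.11\,\delta$.

\paragraph{Case $22\in P$ and $\chi(w)>0$.}
Here $w[22]=b$ and $w[23]=w[25]$. We have $w[23]\ne b$, and thus $w[25]\ne b$. We also have $w[24]\ne b$, since otherwise $w[25]w[24]w[23]w[22]$ would be a square. By \eqref{eq:occ}, none of $23$, $24$ and $25$ is in $P$. Using \eqref{eq:tail} with $q=26$, we get $\psi(v')+\chi(w)\le(1.86+0.25)\delta=2.11\,\delta$.

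\paragraph{Case $22\in P$, $24\notin P$ and $\chi(w)=0$.}
Since $23\notin P$, inequality \eqref{eq:tail} with $q=25$ gives $\psi(v')\le2.10\,\delta$.

\paragraph{Case $22\in P$, $24\in P$ and $\chi(w)=0$.}
By \eqref{eq:occ} we have $w[22]=w[24]$, which means that $v[23]=v[25]$. So $\chi(v)=\delta/4$ and $\psi(v')-\chi(v)\le(2.36-0.25)\delta=2.11\,\delta$.

\medskip
As $\chi(v)\ge0$, the second inequality holds in all four cases.\qed

\section{The exact minimum for lists of size at least 7}\label{sec:exact}
In this section the assignments are not adaptive. Fix $k\ge7$ and let $\beta=11/2$. Given a $k$-list assignment, let $Z_i$ be the number of square-free words of length $i$ that respect it. We start with the standard estimate from \cite{R20}.

\begin{lemma}\label{lem:ratio}
For all $i\ge0$, we have $Z_{i+1}\ge\beta Z_i$. In particular, $C_k(i+1)\ge\beta\,C_k(i)$.
\end{lemma}
\begin{proof}
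We use induction on $i$. Each word counted by $Z_i$ has at least $k-1$ extensions that do not repeat its last letter. An extension that ends with a square of period $p\ge2$ is determined by its prefix of length $i+1-p$. So
$$Z_{i+1}\ge\Bigl(k-1-\sum_{p\ge2}\beta^{1-p}\Bigr)Z_i\ge\Bigl(6-\frac29\Bigr)Z_i\ge\beta Z_i\,.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:exact}
Let $k\ge7$ and $n\ge1$. Every $k$-list assignment $(\ell_i)_{i\ge1}$ is respected by at least $C_k(n)$ square-free words of length $n$. Equality holds if and only if $\ell_1=\cdots=\ell_n$.
\end{theorem}
\begin{proof}
Suppose that $\ell_1,\ldots,\ell_n$ are not all equal, and let $t<n$ be the last index with $\ell_t\ne\ell_{t+1}$. Write $A=\ell_t$, $B=\ell_{t+1}=\cdots=\ell_n$ and $h=n-t$. We show that replacing the last $h$ lists by $A$ strictly decreases the number of square-free words. The theorem then follows by induction on the number of indices $i<n$ with $\ell_i\ne\ell_{i+1}$.

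Let $\sigma:B\to A$ be a bijection that fixes every letter of $A\cap B$. Consider the pairs $(u,v)$ in which $u$ is a square-free word of length $t$ respecting the lists and $v$ is a square-free word of length $h$ over $B$. A pair is \emph{good} if $uv$ is square-free and $u\sigma(v)$ is not. It is \emph{bad} if $u\sigma(v)$ is square-free and $uv$ is not. We must show that there are more good pairs than bad pairs. Put
$$Q=Z_{t-1}\,C_k(h)/k\,.$$
By symmetry, exactly $C_k(h)/k$ of the words $v$ have a given letter of $B$ at a given position.

\paragraph{Good pairs.}
Fix $b\in B\setminus A$ and let $a=\sigma(b)$, so that $a\in A\setminus B$. If $u$ ends with $a$ and $v$ starts with $b$, then $u\sigma(v)$ contains $aa$. Fix a word $v$ that starts with $b$. We count the words $u$ ending with $a$ for which $uv$ is square-free.

Append $a$ to each of the $Z_{t-1}$ words of length $t-1$. If the result ends with a square of period $p\ge1$, then its letter at position $t-p$ is $a$, and it is determined by its prefix of length $t-p-1$. This excludes at most $Z_{t-1}\sum_{p\ge1}\beta^{-p}=\frac29Z_{t-1}$ words.

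For the remaining words $u$, any square in $uv$ covers positions $t$ and $t+1$. Since $a$ does not occur in $v$, position $t$ lies in the second half of the square. If the period is $p$, the square therefore ends at a position $t+j$ with $1\le j\le p-1$. Given $p$, $j$ and $v$, the word $u$ is again determined by its prefix of length $t-p-1$. Indeed, this prefix is followed by $a\,v_1\cdots v_j$, and each later letter of $u$ repeats the letter $p$ positions earlier. This excludes at most $Z_{t-1}\sum_{p\ge2}(p-1)\beta^{-p}=\frac4{81}Z_{t-1}$ further words.

Summing over $v$ and $b$, the number of good pairs is at least
$$|B\setminus A|\Bigl(1-\frac29-\frac4{81}\Bigr)Q=\frac{531}{729}\,|B\setminus A|\,Q\,.$$

\paragraph{Bad pairs.}
Let $(u,v)$ be bad, and consider a square of period $p$ in $uv$. The corresponding factor of $u\sigma(v)$ is not a square. So the square matches a position $t+i-p$ of $u$ with a position $t+i$ whose letter $b=v_i$ is not fixed by $\sigma$. Thus $b\in B\setminus A$ and $1\le i\le p$. In fact $i\le p-1$, because $b\notin\ell_t$. The square ends at a position $t+j$ with $i\le j\le i+p-1$. For given $b$ and $p$, there are therefore $p(p-1)$ choices of $(i,j)$. We show that each choice accounts for at most $\beta^{1-p}Q$ pairs.

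Suppose that $j\le p$. There are $C_k(h)/k$ words $v$ with $v_i=b$. Given $v$, the word $u$ is determined by its prefix of length $t-p$, which leaves at most $Z_{t-p}\le\beta^{1-p}Z_{t-1}$ choices.

Suppose that $j>p$. Then $v_1\cdots v_{j-p}=v_{p+1}\cdots v_j$. Since $j-p<i<p$, the word $v$ is determined by its suffix of length $h-j+p$, and this suffix has the letter $b$ at a prescribed position. So there are at most $C_k(h-j+p)/k\le\beta^{p-j}C_k(h)/k$ choices for $v$. The last $2p-j\ge1$ letters of $u$ are $v_{j-p+1}\cdots v_p$, which leaves at most $Z_{t-2p+j}\le\beta^{1-2p+j}Z_{t-1}$ choices for $u$. The product of the two bounds is again $\beta^{1-p}Q$.

The number of bad pairs is thus at most
$$|B\setminus A|\,Q\sum_{p\ge2}p(p-1)\beta^{1-p}=\frac{2\beta^2}{(\beta-1)^3}\,|B\setminus A|\,Q=\frac{484}{729}\,|B\setminus A|\,Q\,.$$
This is smaller than the number of good pairs.
\end{proof}

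\section{Conclusion}\label{sec:concl}
The smallest growth rate that lists of size $3$ can impose lies between $1.29$ and $1.3017619$, whether or not the lists are adaptive. Question~\ref{quest} predicts that for fixed lists it equals $\gamma_3$. We have not proved this, and the question stays open for $3\le k\le6$. We also do not know whether Theorem~\ref{thm:exact} holds for adaptive assignments.

A better estimate for long squares cannot by itself close the gap for $k=3$, because the constant $\alpha$ of Proposition~\ref{prop:R} is already smaller than $\gamma_3$. The proof of Theorem~\ref{thm:exact} avoids this obstacle, since it compares two assignments directly and never needs the value of $\gamma_k$. Extending it to smaller $k$ would require much more precise bounds on the numbers of good and bad pairs.

\end{document}
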